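# Multichains and Densities in Union-closed Families of Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathcal U$ be a union-closed family with at least two members, and let $A_1\subseteq\dots\subseteq A_m$ be a uniformly random multichain in $\mathcal U$. Theorem: Some element lies in $A_m$ with probability at least $\frac12-\frac1{5m}$, and for no $m$ can this bound be raised above $\frac12$. The theorem is part of an answer to Knill's $P$-density problem. The $P$-density property fails for every poset $P$ which is not an antichain, even among upper semimodular lattices. For long chains and for wide connected posets, the correct constant is asymptotically $\frac12$. The union-closed sets conjecture itself is not proved here. It is shown to be equivalent to improving the error term above to $o(1/m)$. We also show that every counterexample to the conjecture yields a strictly worse one, and that the conjecture implies Poonen's conjecture that power sets are the only extremal families.

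## 1 Preliminaries

Sets and posets are finite, posets are non-empty, and logarithms have base 2. The set $[n]=\{1,\dots,n\}$ is also regarded as a chain.

Let $\mathcal F$ be a non-empty family of subsets of $X$. For $x\in X$, put $\mathcal F_x=\{U\in\mathcal F\mid x\in U\}$. The *density* of $x$ is $\rho_{\mathcal F}(x)=|\mathcal F_x|/|\mathcal F|$. The family is *separating* iff $\mathcal F_x\ne\mathcal F_y$ whenever $x\ne y$. Write
$$\mathcal F\wedge\mathcal G=\{U\cap V\mid U\in\mathcal F,\ V\in\mathcal G\},$$
and define $\mathcal F\vee\mathcal G$ in the same way with unions. If the ground sets are disjoint, $\mathcal F\vee\mathcal G$ is the *product* of the two families.

Call $\mathcal F$ *closed* iff it is non-empty and $\mathcal F\wedge\mathcal F=\mathcal F$. Complementation in $X$ exchanges closed families with non-empty union-closed families. It also exchanges $\wedge$ with $\vee$, and replaces each density $\rho$ by $1-\rho$.

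The *components* of a poset $P$ are those of its comparability graph, and its *width* is the largest size of an antichain. Let $L$ be a meet-semilattice. We write $L^P$ for the set of order-preserving maps from $P$ to $L$, $J(L)$ for the set of join-irreducibles other than the least element, and $[a)=\{u\in L\mid u\ge a\}$. The *$P$-density* of $a$ is $|[a)^P|/|L^P|$. A lattice is *upper semimodular* iff $u\vee v$ covers $v$ whenever $u$ covers $u\wedge v$.

**Definition.** Let
$$\gamma(P)=\sup_L\ \min_{a\in J(L)}\frac{|[a)^P|}{|L^P|},$$
where $L$ ranges over the meet-semilattices with at least two elements. Let $\gamma=\gamma([1])$.

For a closed family $\mathcal F$, let $\rho_{\mathcal F}(x,P)$ be the probability that $x$ lies in every value of a uniformly random member of $\mathcal F^P$.

**Observation 1.1** *$\gamma(P)$ is the supremum of $\min_x\rho_{\mathcal F}(x,P)$ over all closed families $\mathcal F$ with at least two members.*

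Indeed, if $A\in J(\mathcal F)$ covers $B$ and $x\in A\setminus B$, then $[A)=\mathcal F_x$. Conversely, $u\mapsto\{a\in J(L)\mid a\le u\}$ represents $L$ as a closed family $\mathcal F$ on $J(L)$, and $[a)$ corresponds to $\mathcal F_a$.

Entropy is denoted by $H$ and binary entropy by $h$. Let $\varphi=(1+\sqrt5)/2$. Apart from standard properties of entropy, the proofs use only the following result. Its case $a=b$ is proved in [1] and [2].

**Theorem 1.2** (Chase and Lovett [4]) *For $a,b\in[0,1]$,*
$$h(ab)\ge\tfrac{\varphi}{2}\big(b\,h(a)+a\,h(b)\big).$$

## 2 Density problems for union-closed families

**Problem 2.1 The union-closed sets conjecture.** *Does every union-closed family with at least two members have an element of density at least $\frac12$? Equivalently, is $\gamma=\frac12$?*

The problem is attributed to Frankl and is surveyed in [3]. Knill [12] settled its lattice form for graph-generated families, and Reinhold [15] for lower semimodular lattices. Gilmer [8] proved $\gamma<1$ by an entropy argument. This was sharpened to $\gamma\le\varphi-1$ in [1], [4], [13] and [16]. Recent preprints of Costa and Sadhu [5] and Jiang [10] report $\gamma<0.6172$.

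Knill placed the conjecture in a family of problems indexed by posets. Let $f(P)$ be the number of filters of $P$. A meet-semilattice has the *$P$-density property* iff some member of $J(L)$ has $P$-density at most $1/f(P)$. This is the value taken in Boolean lattices.

**Problem 2.2 The $P$-density problem** (Knill [11], [12]). *Which meet-semilattices have the $P$-density property? In particular, for which $P$ is $\gamma(P)=1/f(P)$?*

Knill proved that lower semimodular lattices have the property for every $P$. He also proved that each fixed lattice has the $[m]$-density property for all large $m$. No semilattice with at least two elements was known to him to lack the property [11]. His general upper bound on the least $P$-density tends to 1 as $|L|$ grows. By regarding $\mathcal F^P$ as a closed family on $X\times P$, one can now say that
$$1/f(P)\le\gamma(P)\le\gamma .$$
For a chain this leaves $\gamma([m])$ anywhere between $1/(m+1)$ and $0.6172$. Section 3 determines it to within $1/(5m)$, and shows that $\gamma(P)=1/f(P)$ is possible only for antichains.

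A positive answer to either of the next two questions implies the union-closed sets conjecture. The first was conjectured to have a positive answer in 1992.

**Problem 2.3** (Poonen [14]) *Let $\mathcal U$ be a separating union-closed family with $\bigcup\mathcal U=X\neq\emptyset$ and $\mathcal U\ne2^X$. Must some element have density strictly greater than $\frac12$?*

**Problem 2.4** (Sawin [16]) *Let $A$ be a non-constant random set which contains each element with probability less than $\frac12$. Must there be a coupling $(A,A')$ of two copies of $A$ with $H(A\cup A')>H(A)$?*

Section 4 shows that both are equivalent to the conjecture.

The families constructed below consist mostly of a few large products, with the remaining members negligible in number. This counting principle appears in the examples of Ellis [6], of Ellis, Ivan and Leader [7], and of Wang [17], who credits it to Kahn. Those constructions control the densities of selected elements, or weighted versions of the densities. Here all densities are controlled at once. The entropy estimates follow Gilmer's method in the form given in [4].

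## 3 The $P$-density problem

**Theorem 3.1** *Let $P$ be a poset with $k$ components and width $w$.*

(i) *$2^{-k}\le\gamma(P)\le\gamma^k$. The lower bound is approached by upper semimodular lattices.*

(ii) *If $P$ is connected, then $\frac12\le\gamma(P)\le\frac12+\frac1{8w}$.*

(iii) *For every $m\ge1$,*
$$\frac12+\frac{\gamma-\frac12}{40m}\ \le\ \gamma([m])\ \le\ \frac12+\frac1{5m}.$$

After complementation, (iii) gives the statement about multichains in the abstract. The $[m]$-density property would have given the probability $m/(m+1)$ there.

If $P$ is not an antichain, then $f(P)>2^k$. If $P$ is an antichain, then $f(P)=2^k$ and each $P$-density is the $k$th power of a density. Hence:

**Corollary 3.2** *If $P$ is not an antichain, then some upper semimodular lattice with at least two elements lacks the $P$-density property. If $P$ is an antichain, then $\gamma(P)=1/f(P)$ iff the union-closed sets conjecture holds.*

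We begin with the lower bound in (i).

**Lemma 3.3** *For every $\varepsilon>0$ there is an upper semimodular lattice with at least two elements in which every join-irreducible has $P$-density at least $2^{-k}-\varepsilon$.*

**Proof.** Let $m=|P|$. Fix $s\ge2$, put $N=2s$, and let $n\to\infty$. A *block* is a pair $(b,S)$ with $b\in\mathbf Z_N$, $S\subseteq\mathbf Z_N\setminus\{b\}$ and $|S|=s$. Give each block its own array of points, with $m$ rows of length $n$. Let $Q_b$ consist of the points of all blocks $(b,S)$ and one further point $\ell_b$. Order $Q_0$ linearly with $\ell_0$ last, and transfer this order to each $Q_b$ by translation.

The *generators* are the initial segments of the sets $Q_b$ and, for each point $x$ in row $i$ of a block $(b,S)$, the set
$$G_x=\{x\}\ \cup\ \big(\text{rows }1,\dots,i-1\text{ of }(b,S)\big)\ \cup\ \bigcup_{a\in S}Q_a .$$
Let $L$ be the lattice of all unions of generators, including $\emptyset$. Every join-irreducible is a generator, and the translations of $\mathbf Z_N$ act as automorphisms of $L$.

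Each generator can be listed so that every initial part of the list belongs to $L$. For $G_x$, list the sets $Q_a$ one after another, then the rows in order, and then $x$. Suppose that $U\subsetneq V$ in $L$. Choose a generator included in $V$ but not in $U$. Adding to $U$ the first point of its list outside $U$ gives a member of $L$. Thus every cover in $L$ adds exactly one point. Since joins are unions, $L$ is upper semimodular.

A *staircase* in a block consists of the first $i-1$ rows and a subset of row $i$, for some $i$. Each block has at most $m2^n$ staircases, and a union of staircases is a staircase. For $U\in L$, put $I(U)=\{b\mid\ell_b\notin U\}$. If $b\notin I(U)$, then $Q_b\subseteq U$. If $b\in I(U)$, then $U\cap Q_b$ is the union of an initial segment of $Q_b$ and one staircase from each block $(b,S)$ with $S\cap I(U)=\emptyset$. When $|I(U)|=j$, the total number of these blocks is
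$$d_j=j\binom{N-j}{s}.$$
So at most $n^{O(1)}2^{nd_j}$ members $U$ have $|I(U)|=j$. We have $d_j=0$ if $j=0$ or $j>s$, and for $2\le j\le s$,
$$\frac{d_j}{d_1}=j\prod_{i=1}^{j-1}\frac{s-i}{2s-i}<\frac{j}{2^{j-1}}\le1 .$$

Call $\pi\in L^P$ *regular* iff $|I(\pi(y))|=1$ for all $y$. At most $n^{O(1)}2^{n(md_1-1)}$ maps are not regular. On the other hand, $|L^P|\ge2^{nmd_1}$. To see this, take a linear extension $y_1,\dots,y_m$ of $P$. Let $\pi(y_i)$ consist of $\bigcup_{b\ne0}Q_b$ together with, in each block $(0,S)$, the first $i-1$ rows and an arbitrary subset of row $i$. Therefore the proportion of regular maps tends to 1.

If $\pi$ is regular, then $I(\pi(y))$ is constant on each component of $P$. Call its element the *label* of the component. By translation symmetry, the $k$ labels of a uniformly random regular map are independent and uniform on $\mathbf Z_N$. A generator meets at most $s+1$ of the sets $Q_b$. If none of these indices $b$ is a label, the generator is included in every value of $\pi$. Its $P$-density is therefore at least
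$$\Big(\frac{s-1}{2s}\Big)^k-o(1),$$
uniformly over all generators. Take $s$ large and then $n$ large. ∎

The upper bound in (i) needs a weighted form of the definition of $\gamma$. Weighted forms of the conjecture were discussed in Polymath 11 [9]. The following argument is a standard use of typical sequences.

**Definition.** A probability measure $\mu$ on $\mathcal F$ is *decreasing* iff $\mu(U)\ge\mu(V)$ whenever $U\subseteq V$ in $\mathcal F$.

**Lemma 3.4** *Let $\mathcal F$ be closed with at least two members, and let $\mu$ be decreasing. Then $\mu(\mathcal F_x)\le\gamma$ for some $x$.*

**Proof.** If $\mu$ is a point mass, it is concentrated on the least member, and any $x$ outside that member will do. Otherwise let $0<\delta<H(\mu)$. In the product of $n$ disjoint copies of $\mathcal F$, put
$$\mathcal G=\Big\{(U_1,\dots,U_n)\ \Big|\ \prod_i\mu(U_i)\ge2^{-n(H(\mu)+\delta)}\Big\}.$$
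For large $n$, the sequences with probability between $2^{-n(H(\mu)+\delta)}$ and $2^{-n(H(\mu)-\delta)}$ have total probability at least $\frac12$. So $|\mathcal G|\ge2^{n(H(\mu)-\delta)-1}\ge2$. Since $\mathcal G$ is an order ideal of the product, it is closed.

The coordinates of a uniform member of $\mathcal G$ have a common law $\nu$. By definition of $\gamma$, some $x$ has $\nu(\mathcal F_x)\le\gamma$. We have $nH(\nu)\ge\log|\mathcal G|$ and $-\sum_U\nu(U)\log\mu(U)\le H(\mu)+\delta$. Thus the relative entropy of $\nu$ with respect to $\mu$ is at most $2\delta+1/n$. Apply Pinsker's inequality, and let $n\to\infty$ and then $\delta\to0$. ∎

**Proof of Theorem 3.1(i).** It remains to prove the upper bound. Let $\mathcal F$ be closed with at least two members, and let $\pi$ be uniform in $\mathcal F^P$. Choose a minimal element $y_i$ of the $i$th component, and let $\mu_i$ be the law of $\pi(y_i)$. Given the other values of $\pi$, the set $\pi(y_i)$ is uniform on an order ideal of $\mathcal F$. Hence each $\mu_i$ is decreasing, and so is their average $\mu$. Choose $x$ by Lemma 3.4. The restrictions of $\pi$ to the components are independent, so
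$$\rho_{\mathcal F}(x,P)\le\prod_{i=1}^k\mu_i(\mathcal F_x)\le\mu(\mathcal F_x)^k\le\gamma^k.\qquad∎$$

Gilmer's method falls short of $\frac12$ because $\varphi<2$. The next lemma shows that for a random tuple of sets, this loss affects only the entropy of their common intersection. Intersections of maps are taken pointwise.

**Lemma 3.5** *Let $\pi$ be a random map from a non-empty set $Q$ to $2^X$, and let $R$ be a random variable with finitely many values. Suppose that $M=\bigcap_{y\in Q}\pi(y)$ contains each $x\in X$ with probability at least $p\ge 0$. If $(\pi',R')$ is an independent copy of $(\pi,R)$, then*
$$H(\pi\cap\pi'\mid R,R')\ \ge\ 2p\,H(\pi\mid R)-(2-\varphi)\,p\,H(M\mid R).$$

**Proof.** First let $V$ and $V'$ be independent random subsets of $Q$, which equal $Q$ with probabilities $a$ and $b$. The event $V\cap V'=Q$ has entropy $h(ab)$. Conditioning further on which of $V,V'$ equal $Q$ gives
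$$H(V\cap V')\ge h(ab)+b\big(H(V)-h(a)\big)+a\big(H(V')-h(b)\big).$$
Put $g(V)=H(V)-(1-\frac\varphi2)h(a)\ge0$, and define $g(V')$ in the same way. By Theorem 1.2,
$$H(V\cap V')\ge b\,g(V)+a\,g(V').\tag{1}$$

Order $X$ linearly and put $V_x=\{y\in Q\mid x\in\pi(y)\}$. Then $V_x=Q$ iff $x\in M$. Let $T_x$ consist of $R$ and the sets $V_z$ with $z<x$. Define $V'_x$ and $T'_x$ from $(\pi',R')$. Apply (1) conditionally on $T_x$ and $T'_x$, and take expectations. Since $T_x$ and $T'_x$ are independent,
$$H(V_x\cap V'_x\mid T_x,T'_x)\ge2p\Big(H(V_x\mid T_x)-\big(1-\tfrac\varphi2\big)H(\mathbf 1_{x\in M}\mid T_x)\Big).$$
Sum over $x$ and use the chain rule. The left sides sum to at most $H(\pi\cap\pi'\mid R,R')$. The terms $H(V_x\mid T_x)$ sum to $H(\pi\mid R)$. The terms $H(\mathbf 1_{x\in M}\mid T_x)$ sum to at most $H(M\mid R)$. ∎

**Proof of Theorem 3.1(ii).** The lower bound follows from (i). Let $\mathcal F$ be closed with at least two members, and suppose that $\rho_{\mathcal F}(x,P)\ge p>0$ for all $x$. Let $W$ be an antichain of size $w$, and let $Q$ be the order ideal it generates. Take $\sigma$ uniform in $\mathcal F^P$. Let $\pi$ and $R$ be its restrictions to $Q$ and $P\setminus Q$. Every element outside $Q$ lies above an element of $W$, so the set $M$ of Lemma 3.5 is the intersection of all values of $\sigma$.

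Given $R$, the map $\pi$ is uniform on the set $\mathcal K$ of members of $\mathcal F^Q$ compatible with $R$. This set is an order ideal of $\mathcal F^Q$, so it contains $\pi\cap\pi'$. Hence
$$H(\pi\cap\pi'\mid R,R')\le H(\pi\mid R).$$

Let $\mathcal D=\{U\in\mathcal F\mid U\subseteq\sigma(z)\text{ for all }z\notin Q\}$. This family is determined by $R$ and contains $M$. Every map which sends $W$ into $\mathcal D$ and $Q\setminus W$ to the least member of $\mathcal F$ belongs to $\mathcal K$. Therefore
$$H(\pi\mid R)\ge w\,\mathbf E\log|\mathcal D|\ge w\,H(M\mid R).$$
Also $H(\pi\mid R)>0$. Otherwise $M$ would always be the least member of $\mathcal F$, contrary to $p>0$. Lemma 3.5 now gives $1\ge p\big(2-(2-\varphi)/w\big)$, so that
$$p-\frac12\le\frac{2-\varphi}{4w-2(2-\varphi)}<\frac1{8w}.\qquad∎$$

**Proof of the upper bound in Theorem 3.1(iii).** Let $\mathcal F$ be closed with at least two members, and let $\pi=(U_1,\dots,U_m)$ be uniform in $\mathcal F^{[m]}$. Suppose that $U_1$ contains each element with probability at least $p$. Let $\pi'$ be an independent copy of $\pi$. Since $\pi\cap\pi'\in\mathcal F^{[m]}$, Lemma 3.5 with constant $R$ gives
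$$(2p-1)H(\pi)\le(2-\varphi)\,p\,H(U_1).\tag{2}$$

Let $\lambda_x$ be the entropy of $\mathbf 1_{x\in U'_1}$ given the indicators of the earlier elements. For a fixed set $U$, the chain rule gives $H(U\cap U'_1)\ge\sum_{x\in U}\lambda_x$. Averaging over $U=U_1$ yields $H(U_1\cap U'_1\mid U_1)\ge p\,H(U_1)$.

Fix $i\ge2$. Delete $U_i$ from $\pi$ and insert $U_1\cap U'_1$ at the bottom. The result is again a member of $\mathcal F^{[m]}$, so its entropy is at most $H(\pi)$. Its entropy equals
$$H(\pi)-H\big(U_i\mid (U_j)_{j\ne i}\big)+H(U_1\cap U'_1\mid U_1).$$
It follows that $H(U_i\mid U_1,\dots,U_{i-1})\ge p\,H(U_1)$. Summing over $i$, we get $H(\pi)\ge mp\,H(U_1)$. By (2), $2p-1\le(2-\varphi)/m<2/(5m)$. ∎

If $\gamma=\frac12$, the lower bound in (iii) follows from (i). Otherwise it follows from the next lemma, which completes the proof of Theorem 3.1.

**Lemma 3.6** *If $\theta$ is rational and $0<\theta<\gamma-\frac12$, then $\gamma([m])\ge\frac12+\frac{\theta}{40m}$.*

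**Proof.** By (ii) with $P=[1]$, we have $\theta<\frac18$. Fix a closed family $\mathcal F$ on $X$ with at least two members and all densities at least $\frac12+\theta$. Choose integers $N$ and $r$ such that $\theta N$ is an integer and
$$\frac12+\frac\theta{40m}\le\frac rN<\frac r{N-1}<\frac12+\frac\theta{20m}.$$
Put $t=r/(N-1)$. Then $\frac12<t<0.51$ and $2tm<m+\theta/10$.

*The family.* The ground set has two parts. For each pair $(b,S)$ with $b\in[N]$, $S\subseteq[N]\setminus\{b\}$ and $|S|=r$, there is a block with $m$ rows of length $K$. For each $T\subseteq[N]$ of size $(1-\theta)N$, there are $n$ copies of $X$, said to be of type $T$.

On a block, let $\mathcal S_i$ be the closed family whose $K+1$ members consist of the first $i-1$ rows and at most one point of row $i$. For $a\in[N]$ and $i\in[m]$, let $\mathcal G(a,i)$ be the product of the following factors.

- On the block $(b,S)$ the factor is $\mathcal S_i$ if $a=b$. It consists of the whole block alone if $a\in S$, and it is $\{\emptyset\}$ otherwise.
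- On a copy of type $T$ the factor is $\{\emptyset\}$ if $a\notin T$. If $a\in T$, it is $\mathcal F$ for $i=1$ and $\{X\}$ for $i>1$.

Each $\mathcal G(a,i)$ is closed. For $i<j$, every member of $\mathcal G(a,i)$ is included in every member of $\mathcal G(a,j)$.

A *label* is a map $c:[N]\to[m]\cup\{\infty\}$ whose support $I=\{a\mid c(a)<\infty\}$ is non-empty. Put $\mathcal G(c)=\bigwedge_{a\in I}\mathcal G(a,c(a))$. Then $\mathcal G(c)\wedge\mathcal G(c')=\mathcal G(\min(c,c'))$, so $\mathcal G=\bigcup_c\mathcal G(c)$ is closed.

The factor of $\mathcal G(c)$ on $(b,S)$ is $\mathcal S_{c(b)}$ if $b\in I\subseteq S\cup\{b\}$. Its factor on a copy of type $T$ is $\mathcal F$ if $I\subseteq T$ and $c$ takes the value 1. All other factors have one member. Put
$$\alpha=\binom{N-1}{r}\log(K+1),\qquad\beta=n\binom{N-1}{(1-\theta)N-1}\log|\mathcal F|,$$
and let $K,n\to\infty$ in such a way that $\beta/\alpha\to\frac1{10}$.

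*Counting multichains.* Let $U_1\subseteq\dots\subseteq U_m$ be a multichain in $\mathcal G$. Since $U_i=U_i\cap\dots\cap U_m$, there are labels $c_1\le\dots\le c_m$ with $U_i\in\mathcal G(c_i)$. The number of label sequences does not depend on $K$ or $n$. Fix one, with supports $I_1\supseteq\dots\supseteq I_m$, and set $c_{m+1}\equiv\infty$. Let $n_i$ be the number of $b$ with $c_i(b)<c_{i+1}(b)$.

Choose $U_m,\dots,U_1$ in turn. If $c_i(b)=c_{i+1}(b)$, then the inclusion $U_i\subseteq U_{i+1}$ leaves at most two choices for $U_i$ on each block $(b,S)$. For $b\in I_i$, the proportion of blocks $(b,S)$ with $S\supseteq I_i\setminus\{b\}$ is at most $t^{|I_i|-1}$. Among the types containing $b$, the proportion which include $I_i$ is at most $(1-\theta)^{|I_i|-1}$. So the sequence accounts for at most $2^{(e+o(1))\alpha}$ multichains, where $e=\sum_i(u_i+v_i)$ and
$$u_i=n_i\,t^{|I_i|-1},\qquad v_i=\begin{cases}\frac1{10}(1-\theta)^{|I_i|-1}&\text{if $c_i$ takes the value 1,}\\[2pt]0&\text{otherwise.}\end{cases}$$

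Since $\frac12<t<0.51$, we always have $u_i\le2t$, and $u_i\le\frac45$ if $n_i<|I_i|$. The labels which take the value 1 are $c_1,\dots,c_J$ for some $J\ge0$. For $i<J$ we have $n_i<|I_i|$, and so $u_i+v_i\le\frac9{10}$. There are three cases.

- If $J\ne1$, then $e\le2tm<m+\frac1{10}$.
- If $J=1$ and $|I_1|\ge2$, then $e\le2tm+\frac{1-\theta}{10}<m+\frac1{10}$.
- If $J=1$ and $I_1=\{a\}$, then each $u_i$ is 0 or 1. Hence $e\le m-\frac9{10}$ unless $c_i(a)=i$ for all $i$.

Call the $N$ exceptional sequences in the last case *principal*. Each accounts for all the $2^{m\alpha+\beta}$ multichains in $\mathcal G(a,1)\times\dots\times\mathcal G(a,m)$. The other sequences account for a negligible number. A multichain with two principal label sequences also has their minimum as a label sequence, and the minimum is not principal.

Thus, up to $o(1)$ in total variation, the bottom of a uniform multichain is obtained by choosing $a\in[N]$ uniformly and then a uniform member of $\mathcal G(a,1)$. Such a set contains each point of a block with probability at least $r/N$. It contains each point of a copy of $X$ with probability at least $(1-\theta)(\frac12+\theta)\ge\frac12+\frac\theta4$. The lemma follows from Observation 1.1. ∎

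## 4 Extremal union-closed families

Similar constructions show that the union-closed sets conjecture implies several statements which appear to be stronger.

**Theorem 4.1** *The following are equivalent:*

(i) *The union-closed sets conjecture holds.*

(ii) *The supremum defining $\gamma$ is attained.*

(iii) *Poonen's Problem 2.3 has a positive answer.*

(iv) *If $\mathcal A$ and $\mathcal A'$ are independent, identically distributed, non-empty random union-closed families on $X$, and every element has expected density at most $q\le1$, then*
$$\mathbf E\log|\mathcal A\vee\mathcal A'|\ \ge\ 2(1-q)\,\mathbf E\log|\mathcal A| .$$

(v) *Sawin's Problem 2.4 has a positive answer.*

(vi) *$\gamma(P)=2^{-k}$ for every poset $P$, where $k$ is its number of components.*

(vii) *$\inf_m\, m\big(\gamma([m])-\frac12\big)=0$.*

The main step turns a random family into a single family.

**Definition.** Let $\mathcal A$ be a random closed family on $X$, with independent copies $\mathcal A_1,\mathcal A_2,\dots$. Put
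$$s_j(\mathcal A)=\mathbf E\log|\mathcal A_1\wedge\dots\wedge\mathcal A_j| .$$

**Theorem 4.2** *Suppose that $\mathbf E\rho_{\mathcal A}(x)\ge p\ge0$ for all $x\in X$, and that $\sup_{j\ge2}s_j(\mathcal A)<s_1(\mathcal A)$. Then $\gamma>p$.*

**Proof.** Since $s_1(\mathcal A)>0$, we have $p<1$. Let $0<\varepsilon\le\frac12$. Let $\mathcal B$ be a sample of $\mathcal A$ with probability $1-\varepsilon$, the family $\{X\}$ with probability $\varepsilon(1+p)/2$, and the family $\{\emptyset\}$ otherwise. Its expected densities exceed $p$, and $s_1(\mathcal B)=(1-\varepsilon)s_1(\mathcal A)$.

Among $j\ge2$ copies of $\mathcal B$, the probability that exactly one is drawn from $\mathcal A$ is at most $j\varepsilon^{j-1}\le2\varepsilon$. Hence
$$s_j(\mathcal B)\le2\varepsilon\,s_1(\mathcal A)+\sup_{i\ge2}s_i(\mathcal A).$$
Fix $\varepsilon$ so small that the right side is less than $s_1(\mathcal B)$.

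For each $N$, choose a list $\mathcal B_1,\dots,\mathcal B_N$ of values of $\mathcal B$, in such a way that the empirical distributions converge to the law of $\mathcal B$. Let $t_j$ be the average of $\log|\bigwedge_{a\in I}\mathcal B_a|$ over the $j$-subsets $I$ of $[N]$. For fixed $j$, we have $t_j\to s_j(\mathcal B)$. For large $N$, a proportion at least $\kappa=\varepsilon(1-p)/4$ of the list equals $\{\emptyset\}$, so $t_j\le|X|(1-\kappa)^j$ for all $j$. We can therefore fix $N$ such that
$$t_j<t_1\quad(2\le j\le N),\qquad\frac1N\sum_{a=1}^N\rho_{\mathcal B_a}(x)>p\quad(x\in X).$$

For each permutation $\tau$ of $[N]$, take $n$ disjoint copies of $X$. Let $\mathcal G_a$ be the product which has the factor $\mathcal B_{\tau(a)}$ on every copy belonging to $\tau$. For non-empty $I\subseteq[N]$, put $\mathcal G_I=\bigwedge_{a\in I}\mathcal G_a$. Then $\mathcal G=\bigcup_I\mathcal G_I$ is closed, and
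$$\log|\mathcal G_I|=n\,N!\ t_{|I|}.$$

The families $\mathcal G_a$ have the same size. As $n\to\infty$, the families $\mathcal G_I$ with $|I|\ge2$ are negligible in comparison. So are the overlaps $\mathcal G_a\cap\mathcal G_b\subseteq\mathcal G_{\{a,b\}}$ with $a\ne b$. Consequently the density in $\mathcal G$ of a copy of $x$ belonging to $\tau$ is
$$\frac1N\sum_{a=1}^N\rho_{\mathcal B_{\tau(a)}}(x)+o(1),$$
uniformly over all copies. For large $n$, all these densities exceed $p$. ∎

We apply this to a family which is conditioned, with small probability, on its trace on a few elements.

**Lemma 4.3** *Let $\mathcal F$ be closed on $X$, with all densities at least $p\ge 0$. Let $Y\subseteq X$, and let $U$ be uniform in $\mathcal F$. For $Z\subseteq Y$, put $q(Z)=\mathbf P(U\cap Y=Z)$ and $\bar q(Z)=\mathbf P(U\cap Y\subseteq Z)$. If*
$$\sum_Zq(Z)\log\frac1{q(Z)}\ <\ 2\sum_Zq(Z)\log\frac1{\bar q(Z)},\tag{3}$$
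*where terms with $q(Z)=0$ are omitted, then $\gamma>p$.*

**Proof.** Let $\mathcal A$ be $\mathcal F$ with probability $1-\varepsilon$, and the closed family $\{V\in\mathcal F\mid V\cap Y=Z\}$ with probability $\varepsilon q(Z)$. The expected densities of $\mathcal A$ are the densities of $\mathcal F$, and
$$s_1(\mathcal A)=\log|\mathcal F|-\varepsilon\sum_Zq(Z)\log\frac1{q(Z)}.$$

Let $j\ge2$. The family $\mathcal A_1\wedge\dots\wedge\mathcal A_j$ is always included in $\mathcal F$. If exactly one of $\mathcal A_1,\mathcal A_2$ is conditioned, with trace $Z$, then it is included in $\{V\in\mathcal F\mid V\cap Y\subseteq Z\}$. Hence
$$s_j(\mathcal A)\le\log|\mathcal F|-2\varepsilon(1-\varepsilon)\sum_Zq(Z)\log\frac1{\bar q(Z)}.$$
For small $\varepsilon$, Theorem 4.2 applies. ∎

**Corollary 4.4** *If a closed family has all densities at least $p$, and some density strictly between $\frac12$ and $1$, then $\gamma>p$. In particular, every counterexample to the union-closed sets conjecture yields another whose largest density is strictly smaller.*

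**Proof.** Take $Y=\{x\}$, where $x$ has density $r\in(\frac12,1)$. Then (3) reads $h(r)<2(1-r)\log\frac1{1-r}$, that is,
$$\frac1{1-r}\log\frac1r<\frac1r\log\frac1{1-r}.$$
This holds because $z\mapsto\frac1z\log\frac1{1-z}$ is strictly increasing and $1-r<r$. For the last assertion, complement the counterexample and let $p$ be the least density of the resulting closed family. Then $\frac12<p<1$. ∎

**Lemma 4.5** *Suppose that $\gamma=\frac12$. Let $\mathcal F$ be a separating closed family on $X\ne\emptyset$, with $\emptyset\in\mathcal F$ and all densities at least $\frac12$. Then $\mathcal F=2^X$.*

**Proof.** No density is 1, so by Corollary 4.4 all densities equal $\frac12$. We use induction on $|X|$. The case $|X|=1$ is clear.

Let $x\ne y$, and let $a$ be the proportion of members containing both. The proportion containing neither is also $a$, and each of the other two traces has proportion $\frac12-a$. We have $0<a<\frac12$, because $\emptyset\in\mathcal F$ and $\mathcal F$ is separating. For $Y=\{x,y\}$, inequality (3) reads
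$$2a\log\frac1a+(1-2a)\log\frac1{\frac12-a}\ <\ 2a\log\frac1a+2(1-2a).$$
This is true if $a<\frac14$. Since $\gamma=\frac12$, Lemma 4.3 forces $a\ge\frac14$.

Fix $x$ and consider the closed family $\mathcal F'=\{U\setminus\{x\}\mid U\in\mathcal F_x\}$ on $X\setminus\{x\}$. Its densities are the numbers $2a\in[\frac12,1)$, so they all equal $\frac12$ by Corollary 4.4. In particular, the least member of $\mathcal F'$ is $\emptyset$. Since $x$ was arbitrary, $a=\frac14$ for every pair. Thus any two distinct elements agree on exactly half of the members of $\mathcal F$.

Two elements not separated by $\mathcal F'$ would agree on all of $\mathcal F_x$ and also on $\emptyset$, which is more than half of $\mathcal F$. So $\mathcal F'$ is separating. By induction, $|\mathcal F|=2|\mathcal F'|=2^{|X|}$. ∎

**Lemma 4.6** *Suppose that $\gamma=\frac12$. If a random closed family $\mathcal A$ has all expected densities at least $p\in[0,1]$, then $s_2(\mathcal A)\ge2p\,s_1(\mathcal A)$.*

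**Proof.** Suppose not. Let $\mathcal B$ be a sample of $\mathcal A$ with probability $\frac12$, the family $\{X\}$ with probability $(1-p)/2$, and the family $\{\emptyset\}$ otherwise. Its expected densities are at least $\frac12$, and
$$s_2(\mathcal B)=\tfrac14s_2(\mathcal A)+\tfrac{1-p}2s_1(\mathcal A)<\tfrac12s_1(\mathcal A)=s_1(\mathcal B).$$

Add $n$ new points. For each new point $z$, choose one of the families $\{\emptyset\}$, $\{\emptyset,\{z\}\}$ and $\{\{z\}\}$, uniformly and independently. Let $\mathcal C$ be the product of $\mathcal B$ with these families. The new points have expected density $\frac12$, and
$$s_j(\mathcal C)=s_j(\mathcal B)+n\,\frac{2^j-1}{3^j}.$$
The last fraction equals $\frac13$ for $j=1,2$, and is at most $\frac7{27}$ for $j\ge3$. Also $s_j(\mathcal B)\le|X|$. So for large $n$, $\sup_{j\ge2}s_j(\mathcal C)<s_1(\mathcal C)$. Theorem 4.2 gives $\gamma>\frac12$, a contradiction. ∎

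**Proof of Theorem 4.1.** Theorem 3.1 shows that (i), (vi) and (vii) are equivalent.

If (i) holds, power sets attain $\gamma$. If (i) fails, Corollary 4.4 shows that no family attains it. Thus (i) and (ii) are equivalent.

By complementation, Lemmas 4.5 and 4.6 show that (i) implies (iii) and (iv). Conversely, (iii) gives (i) after identifying elements which are not separated, and (iv) gives (i) when $\mathcal A$ is constant.

A uniform member of a counterexample to (i) violates (v). Finally, assume (i), and let $\mu$ be the law of the complement of a random set violating (v). Let $\mathcal F$ be the support of $\mu$, and let $U\ne V$ be members of $\mathcal F$. Start from the diagonal coupling, and move mass $\varepsilon$ from each of $(U,U)$ and $(V,V)$ to $(U,V)$ and $(V,U)$. The law of the intersection loses $\varepsilon$ at each of $U$ and $V$, and gains $2\varepsilon$ at $U\cap V$.

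For small $\varepsilon$, this increases the entropy if $U\cap V\notin\mathcal F$. It also does so if $U\subset V$ and $\mu(U)<\mu(V)$. Hence $\mathcal F$ is closed and $\mu$ is decreasing. But $\mu(\mathcal F_x)>\frac12$ for all $x$, which contradicts Lemma 3.4. ∎

Lemma 3.5, with $|Q|=1$ and $R$ the random family, proves the inequality in (iv) unconditionally with $\varphi$ in place of 2. Whether the constant 2 is valid remains open.
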